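\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\c{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rr{\mathfrak{r}}
\def\ann{\operatorname{Ann}}
\def\coker{\operatorname{coker}}
\def\D{\operatorname{D}}
\def\d{\operatorname{\mathsf{D}}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\depth{\operatorname{depth}}
\def\ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\H{\operatorname{H}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
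\def\ge{\geqslant}
\def\le{\leqslant}
\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\rg{\mathbf{R}\Gamma}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\V{\operatorname{V}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[Uniform annihilation and finiteness of truncations]{Uniform annihilation of local cohomology\\ and finiteness of truncations in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a uniform annihilator theorem for complexes, with an explicit annihilator, over every noetherian ring with open Cohen--Macaulay loci.
Nothing is assumed on catenarity, formal fibers or Krull dimension.
We then characterize the noetherian rings over which local cohomology is uniformly annihilated, and show that over such a ring each object of the bounded derived category has only finitely many truncations as the $t$-structure varies.
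\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, and write $\db(R)$ for the bounded derived category of finitely generated $R$-modules.
The ring $R$ is called {\em CM-excellent} \cite{C} when the following conditions of Kawasaki \cite{K} hold.
\begin{enumerate}[\quad(C1)]
\item $R$ is universally catenary.
\item All local rings of $R$ have Cohen--Macaulay formal fibers.
\item Every finitely generated $R$-algebra has open Cohen--Macaulay locus.
\end{enumerate}
Let $R$ be such a ring, $X\in\db(R)$, $n\in\ZZ$, and let $Y,Z\subseteq\spec R$ be specialization-closed.
Takahashi \cite[Theorem 1.1]{T}, extending work of Faltings \cite{F}, Kawasaki \cite{K}, and Divaani-Aazar and Rahro Zargar \cite{DZ}, proved that $\H_Z^{<n}(X)$ is killed by an ideal $\b$ with $\V(\b)\subseteq Y$ if and only if
\begin{equation}\tag{$*$}\label{star}
\height\p/\q+\depth X_\q\ge n\quad\text{for all primes $\p,\q$ with }Z\ni\p\supseteq\q\notin Y.
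\end{equation}
For this criterion the hypotheses are essentially forced; see \cite{F2} and \cite[Section 1]{K}.

Our first result identifies the ideal $\b$, for all $Z$ and $n$ at once, in terms of finitely many localizations of $X$.
In this form the theorem needs neither (C1) nor (C2), but only the following consequence of (C3).
\begin{itemize}
\item[(C3$'$)] For each prime ideal $P$ there is $g\notin P$ such that $(R/P)_g$ is Cohen--Macaulay.
\end{itemize}
For a subset $W$ of $\spec R$ and a prime $\q$ we put $\height(W/\q)=\inf\{\height\p/\q\mid\q\subseteq\p\in W\}$.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $R$ satisfy {\rm(C3$'$)}, and let $X\in\db(R)$.
There is a finite set $\Sigma$ of primes such that for every specialization-closed $Z$ and every integer $n$ one has
$$
\b\subseteq\ann_R\H_Z^{<n}(X)\subseteq\sqrt\b,\qquad\text{where}\quad\b=\prod_{\q\in\Sigma}\ \prod_{i<n-\height(Z/\q)}\ann_R\H^i_{\q R_\q}(X_\q).
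$$
\end{thm}

\noindent
Only finitely many ideals $\b$ occur here.
Hence the ideals $\ann_R\H_Z^{<n}(X)$ have finitely many radicals, and each contains a fixed power of its radical.
Uniform exponents of this kind go back to Raghavan \cite{R}; see also \cite{AS}.
The closest earlier result is \cite[Theorem 3.1 and Corollary 3.2]{K}, which gives such uniformity for modules over CM-excellent rings.
Both that result and Takahashi's theorem follow from Theorem \ref{A} (Corollary \ref{faltings}), and our proof uses neither of them.

One would like this uniformity over every noetherian ring.
It fails already in dimension two (Example \ref{ex1}), and our second result says exactly when it holds.
Below, $S$ runs through the multiplicative subsets of $R$.

\begin{thm}[Theorem \ref{char} and Corollary \ref{flat}]\label{B}
The following are equivalent for any noetherian ring $R$.
\begin{enumerate}[\rm(1)]
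\item For each $X\in\db(R)$ the ideals $\c=\ann_RS^{-1}\H_Z^{<n}(X)$, with $S,Z,n$ arbitrary, have finitely many radicals, and there is an integer $k$ such that $(\sqrt\c)^k\subseteq\c$ for all of them.
\item For each prime $P$, a single element of $R\setminus P$ kills all those modules $S^{-1}\H_Z^{<n}(R/P)$ that are not faithful over $R/P$.
\end{enumerate}
These conditions hold if $R$ satisfies {\rm(C3$'$)}, and also if $R$ is essentially of finite type over a semilocal ring.
\end{thm}

Takahashi \cite[Theorem 1.2]{T}, following \cite{AJS}, applied his theorem to classify the $t$-structures of $\db(R)$ for a CM-excellent ring of finite dimension.
There are usually infinitely many of them, even up to shift.
Our third result shows that they act on a fixed object in only finitely many ways.

\begin{thm}[Theorems \ref{finite} and \ref{cme}]\label{Cthm}
Let $R$ satisfy the conditions of Theorem \ref{B}.
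Then each $X\in\db(R)$ admits, up to isomorphism, only finitely many exact triangles $X'\to X\to X''\rightsquigarrow$ in $\db(R)$ with $\ext_R^{\le0}(X',X'')=0$.
In particular, the truncations of $X$ with respect to all the $t$-structures of $\db(R)$ fall into finitely many isomorphism classes.
Among the rings satisfying {\rm(C1)} and {\rm(C2)}, this finiteness of triangles characterizes the CM-excellent ones.
\end{thm}

The paper is arranged as follows.
Section 2 fixes notation and compares annihilators at different primes.
Section 3 treats generic freeness of local cohomology, our main tool.
Theorems \ref{A}, \ref{B} and \ref{Cthm} are proved in Sections 4, 5 and 6 respectively.
Section 7 gives two counterexamples; the second shows that uniformity is lost, even over an affine algebra, when $\H_Z^{<n}$ is replaced by a single $\H_Z^n$.

\section{Preliminaries}

Here we set up notation and prove two lemmas on annihilators of local cohomology.

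\begin{conv}
Rings are commutative and noetherian, and complexes are indexed cohomologically.
The derived category of all $R$-modules is $\d(R)$.
We write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i\mid\H^i(X)\ne0\}$, and $\H^{<n}=\bigoplus_{i<n}\H^i$.
Over a local ring $(R,\m)$ we put $\depth X=\inf\rhom_R(R/\m,X)=\inf\rg_\m X$.
Thus $\sup0=-\infty$ and $\depth0=\infty$.
An empty product or intersection of ideals is $R$.
\end{conv}

\begin{dfn}
A {\em local cohomology functor} is a functor $L=S^{-1}\rg_Z$ on $\d(R)$, where $Z$ is specialization-closed and $S$ is a multiplicative set.
We put $|L|=\{\p\in Z\mid\p\cap S=\emptyset\}$.
For $Z=\V(\p)$ and $S=R\setminus\p$ we write $L=L_\p$, so that $L_\p X=\rg_{\p R_\p}(X_\p)$.
We set
$$
\a_\p^i(X)=\ann_R\H^i(L_\p X),\qquad\c_L^n(X)=\ann_R\H^{<n}(LX).
$$
\end{dfn}

We say that $X$ is an {\em extension} of $A_1,\dots,A_m$ if there are exact triangles $X_{j-1}\to X_j\to A_j\rightsquigarrow$ with $X_0=0$ and $X_m=X$.
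The standard facts below are used throughout.

\begin{rem}\label{basic}
Let $L$ be a local cohomology functor, $X\in\d(R)$ a bounded below complex, and $M$ a finitely generated module.
\begin{enumerate}[(1)]
\item If $X$ is an extension of $A_1,\dots,A_m$ and $F$ is an $R$-linear cohomological functor, then $\prod_j\ann F(A_j)$ kills $F(X)$.
In particular, if $\c\H^{<n}(X)=0$, then a power of $\c$ kills $\H^{<n}(LX)$ and $\ext_R^{<n}(M,X)$.
\item One has $L\rhom_R(M,X)\cong\rhom_R(M,LX)$, and $L_\p LX\cong L_\p X$ for $\p\in|L|$.
\item If $X\in\db(R)$ and $\depth X_\p\ge n$ for all $\p\in|L|$, then $\H^{<n}(LX)=0$.
This is read off from a minimal injective resolution of $X$.
\end{enumerate}
\end{rem}

The first lemma is a version for complexes of familiar consequences of local duality; compare \cite[Section 11.3]{BS}.

\begin{lem}\label{dual}
Let $X\in\db(R)$, $\p\in\spec R$ and $i\in\ZZ$.
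\begin{enumerate}[\rm(1)]
\item For each prime $\q\subseteq\p$ one has $\a_\p^{i+\height\p/\q}(X)\subseteq\a_\q^i(X)$.
Hence $\depth X_\p\le\depth X_\q+\height\p/\q$.
\item Assume {\rm(C1)} and {\rm(C2)}.
Then each minimal prime $\q$ of $\a_\p^i(X)$ satisfies $\q\subseteq\p$ and $\depth X_\q+\height\p/\q\le i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the completion of $R_\p$, with normalized dualizing complex $\omega$, and consider the finitely generated $B$-modules $K^j=\H^{-j}\rhom_B(X\otimes_RB,\omega)$.
For $Q\in\spec B$, local duality identifies $\H^j_{QB_Q}(X\otimes_RB_Q)$ with the Matlis dual of $(K^{j+\dim B/Q})_Q$.
In particular $\a_\p^j(X)=\ann_RK^j$.

(1) Take a minimal prime $Q$ of $\q B$ with $\dim B/Q=\height\p/\q$.
It lies over $\q$, and $\a_\p^{i+\height\p/\q}(X)$ kills $\H^i_{QB_Q}(X\otimes_RB_Q)\cong\H^i(L_\q X)\otimes_{R_\q}B_Q$.
The inclusion follows by faithful flatness.
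For the inequality take $i=\depth X_\q$.

(2) Since $R/\a_\p^i(X)$ embeds in $B/\ann_BK^i$, some $Q\in\supp_BK^i$ lies over $\q$.
Thus $\q\subseteq\p$, and the formula for depth along a flat local homomorphism (see \cite{I}) gives
$$
i\ge\dim B/Q+\depth(X\otimes_RB_Q)=\dim B/Q+\depth X_\q+\depth B_Q/\q B_Q.
$$
By (C2) the last term is $\dim B_Q/\q B_Q$.
The ring $B/\q B$ is catenary, and it is equidimensional by (C1) and \cite[Theorem 31.7]{M}.
Hence $\dim B/Q+\dim B_Q/\q B_Q=\dim B/\q B=\height\p/\q$.
\end{proof}

The second lemma bounds $\c_L^n(X)$ from above, over any ring.

\begin{lem}\label{nec}
Let $L$ be a local cohomology functor, $X\in\db(R)$, $n\in\ZZ$ and $\q\in\spec R$.
\begin{enumerate}[\rm(1)]
\item If $i<n-\height(|L|/\q)$, then $\c_L^n(X)\subseteq\sqrt{\a_\q^i(X)}$.
\item If $\c_L^n(X)\nsubseteq\q$ and $d=\depth X_\q$ is finite, then $\c_L^{n-d}(R/\q)\ne\q$.
\end{enumerate}
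\end{lem}

\begin{proof}
(1) Choose $\p\in|L|$ containing $\q$ with $i+\height\p/\q<n$.
By Remark \ref{basic}(1)(2), a power of $\c_L^n(X)$ kills $\H^{<n}(L_\p X)$.
Apply Lemma \ref{dual}(1).

(2) Let $m\ge\max\{n,d\}$ and $C=\tau^{\le m}\rhom_R(R/\q,X)\in\db(R/\q)$.
The module $\H^{<n}(LC)\cong\ext_R^{<n}(R/\q,LX)$ is killed by some $a\notin\q$, by Remark \ref{basic}(1)(2).
Now $C_\q$ is a complex of vector spaces over the residue field $\kappa(\q)$ with $\H^d(C_\q)\ne0$, so it has $\kappa(\q)[-d]$ as a direct summand.
Clearing denominators, we get morphisms $(R/\q)[-d]\to C\to(R/\q)[-d]$ whose composite is multiplication by some $b\notin\q$.
Then $ab\in\c_L^{n-d}(R/\q)$.
\end{proof}

\section{Generic freeness of local cohomology}

This section shows that local cohomology along a prime $P$ is generically built from projective $R/P$-modules.
Over a coefficient ring, results of this type are due to Hochster and Roberts \cite{HR} and to Smith \cite{Sm}.
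The formulation by filtrations is that of Hochster and Yao \cite{HY}, who derive it from a generic local duality; for complexes see Lyu and Meng \cite[Theorem A.1.10]{LM}.
As we need it with no hypothesis on $R$, we give a direct proof.

\begin{prop}\label{free}
Let $P$ be a prime ideal of $R$ and $X\in\db(R)$.
There is $g\notin P$ such that each $\H_P^i(X)_g$ is the union of a chain $0=N_0\subseteq N_1\subseteq\cdots$ of $R_g$-submodules whose successive quotients are finitely generated projective $(R/P)_g$-modules.
\end{prop}

\begin{proof}
Write $P=(x_1,\dots,x_s)$ with $s\ge1$.
Let $A=R/P$, let $K$ be its fraction field, and let $G=A[T_1,\dots,T_s]$ with the standard grading.
Denote the graded $A$-dual by $(-)^*$.
Call a graded $G$-module $N$ {\em tame} if, after inverting a nonzero element of $A$, all components $N_t$ are finitely generated projective over $A$ and $N^*$ is finitely generated over $G$.
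We record three properties.
\begin{enumerate}[(a)]
\item If $N$ is tame, then graded submodules of $N\otimes_AK$ satisfy the descending chain condition, because the dual is noetherian.
\item A homogeneous $G$-linear map $\varphi$ between tame modules has tame kernel and cokernel.
Indeed, by generic freeness \cite[Theorem 24.1]{M} we may assume that $\coker\varphi^*$ is $A$-projective.
Then the image and the kernel of $\varphi^*$ are direct summands in each degree, so $\ker\varphi=(\coker\varphi^*)^*$ and $\coker\varphi=(\ker\varphi^*)^*$.
Consequently a complex of tame modules has tame cohomology.
\item If $C$ is a bounded complex of finitely generated graded $G$-modules, then $\H^i_{G_+}(C)$ is tame.
Indeed, it equals $\H^{i-s}(F\otimes_G\H^s_{G_+}(G))$ for a resolution $F$ of $C$ by graded free modules of finite rank, and $\H^s_{G_+}(G)$ is a shift of $G^*$.
\end{enumerate}

Represent $X$ by a bounded complex of finitely generated modules.
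Consider the extended Rees algebra $\mathcal R=\bigoplus_{t\in\ZZ}P^tz^t$, where $P^t=R$ for $t\le0$, and put $u=z^{-1}$.
Then $\mathcal R/u\mathcal R=\gr_PR$ is a quotient of $G$ via $T_j\mapsto x_jz$.
Let $C$ be the tensor product of $\mathcal X=\bigoplus_{t\in\ZZ}P^tXz^t$ with the \v Cech complex of $\mathcal R$ on $x_1z,\dots,x_sz$.
Put $D=\bigoplus_i\H^i(C)$ and $E=\bigoplus_i\H^i(C/uC)$; subscripts $t$ will refer to the degree in $z$.
As $u$ is regular on $C$, there is an exact sequence
$$
D\xrightarrow{u}D\xrightarrow{\pi}E\xrightarrow{\partial}D\xrightarrow{u}D
$$
of homogeneous $\mathcal R$-linear maps.
The module $E=\bigoplus_i\H^i_{G_+}(\gr_PX)$ is tame by (c).
In degrees $t\ge0$ the complex $C$ agrees with the \v Cech complex of $\mathcal X_{\ge0}$, whose terms are finitely generated over $R[Pz]$.
Hence $D_t=0$ for $t\gg0$, by Serre's vanishing theorem.

We run the Bockstein spectral sequence.
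For $r\ge0$ put
$$
Z^r=\partial^{-1}(u^rD),\qquad B^r=\pi(0:_Du^r),\qquad E^r=Z^r/B^r.
$$
Define $d^r:E^r\to E^r$ by $d^r[e]=[\pi(y)]$, where $\partial e=u^ry$.
This is a homogeneous $G$-linear map with kernel $Z^{r+1}/B^r$ and image $B^{r+1}/B^r$.
Since $E^0=E$, every $E^r$ is tame by (b).
By (a), the descending chain $Z^r\otimes_AK$ is constant from some index $\rho$ on; that is, $d^r\otimes_AK=0$ for $r\ge\rho$.
Choose $g\notin P$ such that the components of $(E^\rho)_g$ are finitely generated projective over $A_g$.
Then $(E^\rho)_g$ is torsion-free over $A_g$, so $(d^\rho)_g=0$ and $(E^{\rho+1})_g=(E^\rho)_g$.
By induction,
\begin{equation}\label{stab}
(Z^r)_g=(Z^\rho)_g\quad\text{and}\quad(B^r)_g=(B^\rho)_g\qquad\text{for all }r\ge\rho.
\end{equation}

Since $\mathcal X[u^{-1}]=X[z^{\pm1}]$, the direct limit of $\cdots\to D_{t+1}\xrightarrow{u}D_t\to\cdots$ is $\bigoplus_i\H_P^i(X)$.
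Let $F_t$ be the image of $D_t$ in this limit.
The $F_t$ exhaust the limit and vanish for $t\gg0$.
The kernel of $D_t\to F_t$ is the $u$-power torsion, whence $F_t/F_{t+1}\cong\pi(D_t)/\bigcup_rB^r_t$.
For fixed $t$ and $r\gg0$ we have $(u^rD)_{t+1}=u^rD_{t+1+r}=0$, and so $Z^r_t=\pi(D_t)$.
By \eqref{stab} we get $(F_t/F_{t+1})_g\cong(E^\rho_t)_g$.
The filtration respects the cohomological degree, so the proof is finished.
\end{proof}

The element $g$ may be replaced by any multiple outside $P$.
We use the proposition in the following form.

\begin{cor}\label{cons}
Let $P,X,g$ be as in Proposition \ref{free}, and put $N^i=\H_P^i(X)_g$.
\begin{enumerate}[\rm(1)]
\item One has $\ann_RN^i=\a_P^i(X)$.
\item If $L$ is a local cohomology functor with $\H^m(L((R/P)_g))=0$, then $\H^m(LN^i)=0$.
\item One has $\depth X_\p\ge\depth X_P+\depth(R/P)_\p$ for all $\p\in\V(P)\cap\D(g)$.
\end{enumerate}
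\end{cor}

\begin{proof}
Elements outside $P$ act injectively on $N^i$, so $N^i$ embeds in its localization $\H^i(L_PX)$.
This gives (1).
Assertion (2) holds because $\H^m(L-)$ is half exact and commutes with direct limits.
For (3), note that $L_\p X\cong L_\p((\rg_PX)_g)$ and that $N^i=0$ for $i<\depth X_P$ by (1).
Now apply (2) to $L=L_\p$.
\end{proof}

\section{The uniform annihilator theorem}

We now prove Theorem \ref{A}, for all local cohomology functors.
The idea is to write $X$ as an extension of finitely many modules, independent of $Z$ and $n$, each of which behaves like a free module over a Cohen--Macaulay ring.

\begin{thm}\label{main}
Let $R$ satisfy {\rm(C3$'$)}, and let $X\in\db(R)$.
There is a finite subset $\Sigma$ of $\spec R$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For every local cohomology functor $L$ and every $n\in\ZZ$ one has
$$
\b\subseteq\c_L^n(X)\subseteq\sqrt\b,\qquad\text{where}\quad\b=\prod_{\q\in\Sigma}\ \prod_{i<n-\height(|L|/\q)}\a_\q^i(X).
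$$
\item Each prime $\p$ contains some $\q\in\Sigma$ such that $\a_\p^{i+\height\p/\q}(X)=\a_\q^i(X)$ for all $i$.
In particular, the set of ideals $\{\a_\p^i(X)\mid\p\in\spec R,\ i\in\ZZ\}$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
For fixed $\q$ we have $\a_\q^i(X)=R$ for almost all $i$, so the products make sense.
Put $W_0=\spec R$.
Given a nonempty closed set $W_{j-1}$, choose a minimal element $P_j$ of it, and then $g_j\notin P_j$ such that
\begin{itemize}
\item $W_{j-1}\cap\D(g_j)=\V(P_j)\cap\D(g_j)$,
\item the ring $(R/P_j)_{g_j}$ is Cohen--Macaulay, and
\item Proposition \ref{free} holds for $P_j$, $X$ and $g_j$.
\end{itemize}
Put $W_j=W_{j-1}\cap\V(g_j)$.
As $P_j\notin W_j$, the primes $P_j$ are distinct, and $W_r=\emptyset$ for some $r$.
Let $\Sigma=\{P_1,\dots,P_r\}$.
The exact triangles
$$
\rg_{W_j}X\to\rg_{W_{j-1}}X\to(\rg_{P_j}X)_{g_j}\rightsquigarrow
$$
show that $X$ is an extension of the finitely many nonzero objects $N^{ij}[-i]$, where $N^{ij}=\H^i_{P_j}(X)_{g_j}$, each occurring once.

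(1) For $\p\in\V(P_j)\cap\D(g_j)$ we have $\depth(R/P_j)_\p=\height\p/P_j$.
By Remark \ref{basic}(3) and Corollary \ref{cons}(2), we get $\H^m(LN^{ij})=0$ for $m<\height(|L|/P_j)$.
Thus $\H^{<n}(LN^{ij}[-i])$ vanishes unless $i<n-\height(|L|/P_j)$, and it is always killed by $\a_{P_j}^i(X)$, by Corollary \ref{cons}(1).
Remark \ref{basic}(1) gives the first inclusion.
The second is Lemma \ref{nec}(1).

(2) Take $j$ with $\p\in W_{j-1}\setminus W_j$, and put $\q=P_j$ and $h=\height\p/\q$.
Then $L_\p X\cong L_\p((\rg_\q X)_{g_j})$, and each $L_\p N^{ij}$ has cohomology only in degree $h$, by Corollary \ref{cons}(2).
Hence $\H^{i+h}(L_\p X)\cong\H^h(L_\p N^{ij})$, which is killed by $\a_\q^i(X)$.
The opposite inclusion is Lemma \ref{dual}(1).
\end{proof}

In the traditional shape of the annihilator theorem, this reads as follows.

\begin{cor}\label{faltings}
Let $R$ satisfy {\rm(C3$'$)}, and let $X\in\db(R)$.
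There are a finite set $\Delta$ of primes and an integer $k\ge1$ such that the following are equivalent for all specialization-closed $Y,Z$ and all $n\in\ZZ$.
\begin{enumerate}[\rm(1)]
\item One has $\V(\a_\q^i(X))\subseteq Y$ whenever $Z\ni\p\supseteq\q$ and $i+\height\p/\q<n$.
\item Some ideal $\b$ with $\V(\b)\subseteq Y$ kills $\H_Z^{<n}(X)$.
\item The ideal $(\bigcap_{\rr\in\Delta\cap Y}\rr)^k$ kills $\H_Z^{<n}(X)$.
\end{enumerate}
If $R$ is CM-excellent, then they are also equivalent to \eqref{star}.
\end{cor}

\begin{proof}
Consider the finitely many pairs $(\q,i)$ with $\q\in\Sigma$ and $\a_\q^i(X)\ne R$.
Let $\Delta$ consist of the minimal primes of these ideals.
Choose $k_{\q,i}$ with $(\sqrt{\a_\q^i(X)})^{k_{\q,i}}\subseteq\a_\q^i(X)$, and take $k\ge\sum k_{\q,i}$.
Then (1)$\Rightarrow$(3) follows from Theorem \ref{main}(1), the implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) follows from Lemma \ref{nec}(1).

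If $i=\depth X_\q$ is finite, then $\a_\q^i(X)\subseteq\q$.
Hence (1) implies \eqref{star}.
Conversely, let $R$ be CM-excellent and assume \eqref{star}.
Let $\p,\q,i$ be as in (1), and let $\rr$ be a minimal prime of $\a_\q^i(X)$.
Lemma \ref{dual}(2) and catenarity give $\depth X_\rr+\height\p/\rr\le i+\height\p/\q<n$, so $\rr\in Y$.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item For CM-excellent $R$, the equivalence of (2) and \eqref{star} is \cite[Theorem 1.1]{T}.
If moreover $X$ is a module, the implication from \eqref{star} to (3) amounts to \cite[Theorem 3.1]{K}.
\item For $L=\rg_Z$, the ideal $\b$ of Theorem \ref{main} also kills $\ext_R^{<n}(M,X)$ for every module $M$ supported in $Z$.
The same proof applies, since $\rhom_R(M,N^{ij})\cong\rhom_R(M,\rg_ZN^{ij})$.
Over local rings, products of annihilators of local cohomology were used in this way by Roberts \cite{Ro}.
\end{enumerate}
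\end{rem}

\section{Rings with uniform annihilation}

In this section $R$ is an arbitrary noetherian ring.
We isolate the finiteness contained in Theorem \ref{main}(1) and determine when it holds.

\begin{dfn}
We say that $R$ has {\em uniform annihilation} if for each $X\in\db(R)$ there is a finite set $\mathfrak B(X)$ of ideals with this property: for every local cohomology functor $L$ and every $n\in\ZZ$, some $\b\in\mathfrak B(X)$ satisfies $\b\subseteq\c_L^n(X)\subseteq\sqrt\b$.
This is a restatement of condition (1) of Theorem \ref{B}.
\end{dfn}

The induction in the next proof, which finds one annihilating element and passes to its cone, is modeled on those of \cite{K,T}.

\begin{thm}\label{char}
The ring $R$ has uniform annihilation if and only if for each prime $P$ there is an element $c_P\notin P$ lying in all those ideals $\c_L^n(R/P)$ that differ from $P$.
\end{thm}

\begin{proof}
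For the ``only if'' part, pick $c_P\notin P$ in the product of those members of $\mathfrak B(R/P)$ that are not contained in $P$.

For the ``if'' part we construct $\mathfrak B(X)$ by noetherian induction on $\supp X$, starting with $\mathfrak B(0)=\{R\}$.
Using prime filtrations of the modules $\H^i(X)$, write $X$ as an extension of objects $(R/\rr_j)[-i_j]$ with $\rr_j\in\supp\H^{i_j}(X)$.
Let $\q$ be a minimal prime of $\supp X$.
If $\rr_j=\q$, then $i_j\ge\inf X_\q=\depth X_\q$, and we put $y_j=c_\q$.
If $\rr_j\ne\q$, we choose $y_j\in\rr_j\setminus\q$.
Let $x(\q)=\prod_jy_j$, and let $X(\q)$ be the cone of multiplication by $x(\q)$ on $X$.
Since $x(\q)\notin\q$, we have $\supp X(\q)\subsetneq\supp X$.
Put
$$
\mathfrak B(X)=\{\b_0\}\cup\bigcup_\q\mathfrak B(X(\q)),\qquad\text{where}\quad\b_0=\prod_i\ann_R\H^i(X).
$$

Fix $L$ and $n$, and write $\c=\c_L^n(X)$.
If $\c$ lies in every minimal prime of $\supp X$, then $\b_0\subseteq\c\subseteq\sqrt{\b_0}$.
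Otherwise $\c\nsubseteq\q$ for some minimal prime $\q$.
By Lemma \ref{nec}(2), the element $c_\q$ then kills $\H^{<n-\depth X_\q}(L(R/\q))$.
Hence $y_j$ kills $\H^{<n}(L(R/\rr_j)[-i_j])$ for every $j$, and so $x(\q)\in\c$.
We obtain exact sequences
$$
\H^{i-1}(LX)\to\H^{i-1}(LX(\q))\to\H^i(LX)\to0\qquad(i<n),
$$
which give $\c^2\subseteq\c_L^{n-1}(X(\q))\subseteq\c$.
Therefore some $\b\in\mathfrak B(X(\q))$ satisfies $\b\subseteq\c\subseteq\sqrt\b$.
\end{proof}

Uniform annihilation descends along faithfully flat maps, which supplies many rings beyond those satisfying (C3$'$).

\begin{cor}\label{flat}
If some faithfully flat noetherian $R$-algebra $R'$ satisfies {\rm(C3$'$)}, then $R$ has uniform annihilation.
This applies to every ring essentially of finite type over a semilocal ring.
\end{cor}

\begin{proof}
Given $L=S^{-1}\rg_Z$, let $Z'$ be the preimage of $Z$ in $\spec R'$ and put $L'=S^{-1}\rg_{Z'}$.
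Then $L'(X\otimes_RR')\cong LX\otimes_RR'$, so $\c_L^n(X)=R\cap\c_{L'}^n(X\otimes_RR')$.
Theorem \ref{main} provides $\mathfrak B(X\otimes_RR')$, and the contractions of its members form a suitable set $\mathfrak B(X)$.
If $R$ is essentially of finite type over a semilocal ring $A$, take the excellent ring $R'=R\otimes_A\widehat A$.
\end{proof}

\begin{rem}
Condition (C3$'$) forces the Cohen--Macaulay locus to be open \cite[Theorem 24.5]{M}, and there are local rings for which it is not \cite{FR}.
So uniform annihilation is strictly weaker than (C3$'$).
\end{rem}

\section{Finiteness of truncations in $\db(R)$}

This section proves Theorem \ref{Cthm}.
We work with a notion that does not refer to any particular $t$-structure.

\begin{dfn}
A {\em cut} of $X\in\db(R)$ is an exact triangle $\xi:X'\to X\to X''\rightsquigarrow$ in $\db(R)$ with $\Hom(X'[i],X'')=0$ for all $i\ge0$.
Isomorphisms of cuts are required to be the identity on $X$.
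For any such triangle and any prime $\p$ we put
$$
s_\xi(\p)=\sup X'_\p,\qquad d_\xi(\p)=\depth X''_\p.
$$
\end{dfn}

The truncation triangle of $X$ for any $t$-structure of $\db(R)$ is a cut.
Cuts localize, and the function $s_\xi$ is order-preserving.

\begin{lem}\label{cut}
Let $X\in\db(R)$.
\begin{enumerate}[\rm(1)]
\item An exact triangle $X'\to X\to X''\rightsquigarrow$ in $\db(R)$ is a cut if and only if $\sup X'_\p<\depth X''_\p$ for all primes $\p$.
\item Cuts $\xi,\eta$ of $X$ with $s_\xi<d_\eta$ and $s_\eta<d_\xi$ everywhere are isomorphic.
In particular, $s_\xi$ determines $\xi$ up to isomorphism.
\item For a fixed prime $P$, the value $s_\xi(P)$ ranges over a finite set as $\xi$ runs through the cuts of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $C=\rhom_R(X',X'')$ is bounded below with finitely generated cohomology.
Localizing at an associated prime of its lowest cohomology module shows $\inf C=\inf_\p\depth C_\p$.
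With $\kappa=\kappa(\p)$ we have
$$
\rhom_{R_\p}(\kappa,C_\p)\cong\rhom_\kappa(\kappa\otimes^{\mathbf L}_{R_\p}X'_\p,\ \rhom_{R_\p}(\kappa,X''_\p)),
$$
so $\depth C_\p=\depth X''_\p-\sup X'_\p$ by Nakayama's lemma.
The triangle is a cut exactly when $\inf C>0$.

(2) The computation in (1) gives $\ext_R^{\le0}(X'_\xi,X''_\eta)=0$.
Hence $X'_\xi\to X$ factors uniquely through $X'_\eta\to X$.
The same holds for the pairs $(\eta,\xi)$, $(\xi,\xi)$ and $(\eta,\eta)$.
Thus $X'_\xi\cong X'_\eta$ over $X$, and this extends to an isomorphism of triangles.

(3) We may assume that $X'_P$ and $X''_P$ are nonzero.
If $s_\xi(P)<\inf X$, then $X'_P\to X_P$ is zero, so $X'_P[1]$ is a direct summand of $X''_P$, which is impossible in a cut.
For an upper bound, take a minimal prime $\q\subseteq P$ of $\supp X''$, and put $e=d_\xi(\q)=\inf X''_\q$.
As $s_\xi(\q)<e$, the module $\H^e(X)_\q$ maps onto $\H^e(X'')_\q\ne0$, so $e\le\sup X$.
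By Lemma \ref{dual}(1), we get $s_\xi(P)<d_\xi(P)\le\sup X+\height P$.
\end{proof}

We come to the main result of the section.

\begin{thm}\label{finite}
If $R$ has uniform annihilation, then each $X\in\db(R)$ has only finitely many cuts up to isomorphism.
\end{thm}

\begin{proof}
Let $U$ be maximal among the open subsets of $\spec R$ on which the functions $s_\xi$ have only finitely many restrictions.
By Lemma \ref{cut}(2) it suffices to show $U=\spec R$.
Suppose not, and let $P$ be a minimal element of the complement $W$ of $U$.
Let $c_P$ be as in Theorem \ref{char}.
We claim that
\begin{equation}\label{up}
\depth C_\p\le\depth C_P+\depth(R/P)_\p\quad\text{for all $C\in\db(R)$ and all $\p\in\V(P)\cap\D(c_P)$.}
\end{equation}
Indeed, we may assume $C_P\ne0$.
For $n=\depth C_\p$ we have $\c_{L_\p}^n(C)=R$.
By Lemma \ref{nec}(2), the element $c_P$ kills $\H^{<n-\depth C_P}(L_\p(R/P))$.
As $c_P$ is a unit of $R_\p$, this module is zero, which proves \eqref{up}.

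By Lemma \ref{cut}(3) there is a finite set $\Xi$ of cuts realizing all the restrictions of the functions $s_\xi$ to $U\cup\{P\}$.
Choose a multiple $g\notin P$ of $c_P$ such that $W\cap\D(g)=\V(P)\cap\D(g)$, and such that
\begin{equation}\label{gen}
s_\eta(\p)=s_\eta(P),\qquad d_\eta(\p)\ge d_\eta(P)+\depth(R/P)_\p
\end{equation}
for all $\eta\in\Xi$ and $\p\in\V(P)\cap\D(g)$.
The equality holds once $g$ kills the cohomology modules of $X'_\eta$ that vanish at $P$, and the inequality is provided by Corollary \ref{cons}(3).

Let $\xi$ be any cut, and take $\eta\in\Xi$ with $s_\xi=s_\eta$ on $U\cup\{P\}$.
This set is closed under generalization, so Lemma \ref{cut}(2), applied over its local rings, shows that $d_\xi=d_\eta$ on it as well.
For $\p\in\V(P)\cap\D(g)$, we deduce from \eqref{up} and \eqref{gen} that
\begin{gather*}
s_\eta(\p)=s_\eta(P)=s_\xi(P)\le s_\xi(\p)<d_\xi(\p),\\
s_\xi(\p)<d_\xi(\p)\le d_\xi(P)+\depth(R/P)_\p=d_\eta(P)+\depth(R/P)_\p\le d_\eta(\p).
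\end{gather*}
Hence $s_\eta<d_\xi$ and $s_\xi<d_\eta$ on the whole open set $U'=U\cup\D(g)$.
By Lemma \ref{cut}(2) again, $\xi$ and $\eta$ are isomorphic at each point of $U'$, so $s_\xi=s_\eta$ on $U'$.
As $\Xi$ is finite and $P\in U'\setminus U$, this contradicts the maximality of $U$.
\end{proof}

For the converse we have to produce cuts.
The lemma below raises depth one stratum at a time, in the spirit of Deligne's construction of perverse coherent sheaves \cite{AB}.

\begin{lem}\label{raise}
Let $R$ satisfy {\rm(C1)} and {\rm(C2)}, and let $W$ be a closed set such that the condition in {\rm(C3$'$)} holds for all $P\in W$.
Let $f:\spec R\to\ZZ\cup\{\infty\}$ satisfy $f(\p)\le f(\q)+\height\p/\q$ for all $\q\subseteq\p$.
Let $X\in\db(R)$ satisfy $\depth X_\q\ge f(\q)$ for all $\q\notin W$.
Then there is an exact triangle $X'\to X\to X''\rightsquigarrow$ in $\db(R)$ such that $\depth X''_\p\ge f(\p)$ for all $\p$, and $X'$ is an extension of objects $(R/P)[-i]$ with $P\in W$ and $i<f(P)$.
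\end{lem}

\begin{proof}
We use noetherian induction on $W$; for $W=\emptyset$ take $X'=0$.
Let $P$ be minimal in $W$, and let $i<f(P)$.
By Lemma \ref{dual}(2), a minimal prime $\q$ of $\a_P^i(X)$ is contained in $P$ and satisfies
$$
\depth X_\q+\height P/\q\le i<f(\q)+\height P/\q.
$$
Thus $\q\in W$, and $\q=P$.
It follows that the artinian $R_P$-module $\H^i(L_PX)$ has finite length.
So $V=\tau^{<f(P)}L_PX$ is an extension of objects $\kappa(P)[-i]$ with $i<f(P)$; here $V=L_PX$ if $f(P)=\infty$.
Clearing denominators, we find an extension $T$ of the corresponding objects $(R/P)[-i]$ and a morphism $T\to X$ that localizes to $V\to X_P$.

The cone $X_1$ of $T\to X$ agrees with $X$ outside $W$, and $\depth(X_1)_P\ge f(P)$.
By the hypothesis on $P$ and Corollary \ref{cons}(3), there is $g\notin P$ such that $W\cap\D(g)=\V(P)\cap\D(g)$ and
$$
\depth(X_1)_\p\ge f(P)+\height\p/P\ge f(\p)
$$
on this set.
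Apply the induction hypothesis to $X_1$ and $W\cap\V(g)$, and use the octahedral axiom.
\end{proof}

\begin{thm}\label{cme}
For a ring $R$ satisfying {\rm(C1)} and {\rm(C2)}, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is CM-excellent.
\item $R$ has uniform annihilation.
\item Each object of $\db(R)$ has only finitely many cuts up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{main} and \ref{finite} give (1)$\Rightarrow$(2)$\Rightarrow$(3).
Assume (3).
It suffices to prove (C3$'$): then every $R/P$ has open Cohen--Macaulay locus by \cite[Theorem 24.5]{M}, and under (C1) and (C2) this implies (C3) by \cite[Remark 2.8(1)]{T}.
Condition (3) passes to quotient rings, by Lemma \ref{cut}(1)(2).
By noetherian induction we may therefore assume that $R$ is a domain and that the condition in (C3$'$) holds for all nonzero primes.

By (3) there is $g\ne0$ such that $X'_g=0$ for every cut $X'\to R\to X''\rightsquigarrow$ in which $X'$ has torsion cohomology.
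Suppose that $R_g$ is not Cohen--Macaulay.
Among the primes $\p\in\D(g)$ with $\depth R_\p<\height\p$, choose one for which $t=\depth R_\p$ is least.
Define
$$
f(\q)=t+1\ \text{ if }\q\supseteq\p,\qquad f(\q)=\min\{\height\q,t\}\ \text{ otherwise}.
$$
Since $R$ is a catenary domain and $\height\p\ge t+1$, we have $f(\q)\le f(\q')\le f(\q)+\height\q'/\q$ for all $\q\subseteq\q'$.
By the choice of $t$, we have $\depth R_\q\ge f(\q)$ outside $W=\V(g)\cup\V(\p)$.
Apply Lemma \ref{raise} to $X=R$.
As $f$ is order-preserving, the resulting triangle satisfies $\sup X'_\q<f(\q)\le\depth X''_\q$ for all $\q$, so it is a cut.
As $0\notin W$, the cohomology of $X'$ is torsion.
Hence $X'_\p=0$, and $t=\depth X''_\p\ge t+1$, a contradiction.
\end{proof}

Lemma \ref{raise} also sharpens the annihilator theorem over CM-excellent rings: the annihilation is always accounted for by one of finitely many complexes.

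\begin{cor}
Let $R$ be CM-excellent and $X\in\db(R)$.
There are finitely many morphisms $X_j\to X$ in $\db(R)$ with the following property.
Whenever $Y,Z,n$ satisfy \eqref{star}, one of them has $\supp X_j\subseteq Y$ and induces an isomorphism $\H_Z^{<n}(X_j)\cong\H_Z^{<n}(X)$.
\end{cor}

\begin{proof}
Let $\Delta$ be as in Corollary \ref{faltings}.
The closed set $W=\bigcup_{\rr\in\Delta\cap Y}\V(\rr)\subseteq Y$ has only finitely many possible values, and by that corollary \eqref{star} still holds with $W$ in place of $Y$.
Since $R$ is catenary, Lemma \ref{raise} applies to
$$
f(\p)=\inf\{\depth X_\q+\height\p/\q\mid\p\supseteq\q\notin W\}.
$$
It yields a triangle $X'\to X\to X''\rightsquigarrow$ depending only on $W$, with $\supp X'\subseteq W$.
As $f\ge n$ on $Z$, Remark \ref{basic}(3) gives $\H_Z^{<n}(X'')=0$.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item For a module $M$, the triangles $\Gamma_Z(M)\to M\to M/\Gamma_Z(M)\rightsquigarrow$ are cuts.
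Their finiteness is a consequence of primary decomposition \cite[Lemma 2.2]{K}, and Theorem \ref{finite} is a derived counterpart of it.
\item Hrbek and Martini \cite{HM} relate CM-excellence to $t$-structures in a different way, through the restrictability to $\db(R)$ of the $t$-structure of a codimension function.
\item We do not decide whether (3) implies (2) in Theorem \ref{cme} without (C1) and (C2).
\end{enumerate}
\end{rem}

\section{Two counterexamples}

We finish by disproving two natural strengthenings of our results.
First, not every noetherian ring has uniform annihilation.
Rings of dimension at most one satisfy (C3$'$), so the following example has the least possible dimension.

\begin{ex}\label{ex1}
Let $K$ be an algebraically closed field.
For $e\ge2$ consider the affine domain $A_e=K[x]+(x,y)^eK[x,y]$ and its maximal ideal $\n_e=(x,y)\cap A_e$.
Hochster's construction \cite[Proposition 1]{H} gives a noetherian domain $R$ whose maximal ideals $\m_2,\m_3,\dots$ satisfy $R_{\m_e}\cong(K_e\otimes_KA_e)_{\n_e}$ for some extension fields $K_e$ of $K$.
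So $R$ is two-dimensional and locally excellent.
The module
$$
\H^{<2}_{\m_e}(R)=\H^1_{\m_e}(R)\cong K_e\otimes_K(K[x,y]/A_e)
$$
has finite length, and is not killed by $\m_e^{e-2}$ because $x^{e-2}y\notin A_e$.
Thus there are infinitely many radicals, and no uniform exponent.
By Theorem \ref{cme}, the finiteness of cuts fails over $R$ too.
\end{ex}

Second, Theorem \ref{main}(2) may suggest that uniformity holds for $\H_Z^n$ in each degree separately.
This is false for affine algebras over a field.

\begin{ex}\label{ex2}
Let $E$ be an elliptic curve over an algebraically closed field $K$.
Let $T=\spec\Lambda$ be an affine open neighborhood of the origin, and $\n\subseteq\Lambda$ the ideal of the origin.
Let $\psi:E\to E'$ be any isogeny whose dual $\pi:E'\to E$ is \'etale, and let $J_\psi\subseteq\Lambda$ be the ideal of the scheme $T\cap\ker\psi$.
We construct a finitely generated $\Lambda$-algebra $R$ and a finitely generated $R$-module $M$, both independent of $\psi$, and ideals $I_\psi$ of $R$, such that
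\begin{equation}\label{sand}
J_\psi\subseteq\ann_\Lambda\H^7_{I_\psi}(M)\subseteq(J_\psi:\n).
\end{equation}

Let $\mathcal L$ be the cube of an ample line bundle on $A=E\times E$.
Put $B=\Lambda\otimes_K\bigoplus_{j\ge0}\H^0(A,\mathcal L^j)$ and $U=\spec B\setminus\V(B_+)$, which is a $\mathbb G_m$-torsor over $A\times T$.
Define $B'$ and $U'$ in the same way from $A'=E'\times E$ and the pullback $\mathcal L'$ of $\mathcal L$.
Then $B'$ is finite over $B$, and $U'\to U$ is finite \'etale.
Let $\mathcal P$ denote the Poincar\'e bundle on $E\times T$ and all its pullbacks, taken through the first factor of $A$.

We have $\H^1(U',\mathcal P)=\bigoplus_{j\in\ZZ}\H^1(A'\times T,\mathcal P\otimes\mathcal L'^j)$.
The terms with $j\ne0$ vanish, because ample and anti-ample line bundles on an abelian surface have no $\H^1$ \cite[\S16]{Mu}.
The derived direct image of the Poincar\'e bundle $\mathcal P'$ of $E'$ is the residue field of the origin, placed in degree one \cite[\S13]{Mu}, and $(\pi\times1)^*\mathcal P\cong(1\times\psi)^*\mathcal P'$.
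Flat base change and the K\"unneth formula give
$$
\H^1(U',\mathcal P)\cong\Lambda/J_\psi,\qquad\text{and in particular}\quad\H^1(U,\mathcal P)\cong\Lambda/\n.
$$
So the finitely generated $B$-module $N=\H^0(U,\mathcal P)$ has $\H^1_{B_+}(N)=0$ and $\H^2_{B_+}(N)\cong\Lambda/\n$.
Put $R=B[x_1,\dots,x_6]$ and $M=N\otimes_BR$.

The bundle $\mathcal L'$ is very ample \cite[\S17]{Mu}.
By generic projection, six of its sections $\sigma_1,\dots,\sigma_6$ embed the surface $A'$ in $\mathbb P^5$.
Let $I=I_\psi$ be the kernel of the map $R\to B'$ given by $x_i\mapsto\sigma_i$.
Then $\V(I)\cap\V(B_+R)=\V(B_+,x_1,\dots,x_6)$, while $\V(I)\setminus\V(B_+R)$ is the image of a closed immersion $U'\to U\times\mathbb A^6$.
Hence there is an exact sequence
$$
\H^7_{(B_+,x)}(M)\to\H^7_I(M)\to\H^7_{U'}(U\times\mathbb A^6,\mathcal P)\to\H^8_{(B_+,x)}(M).
$$
Put $F=\H^6_{(x)}(K[x_1,\dots,x_6])$.
The outer terms are $\H^1_{B_+}(N)\otimes_KF=0$ and $(\Lambda/\n)\otimes_KF$.
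The \'etale map $U'\times\mathbb A^6\to U\times\mathbb A^6$ carries the graph of $\sigma$ isomorphically onto the embedded copy of $U'$.
By \'etale excision, followed by translation by $\sigma$, the third term is $\Lambda$-linearly isomorphic to
$$
\H^7_{U'\times0}(U'\times\mathbb A^6,\mathcal P)\cong\H^1(U',\mathcal P)\otimes_KF\cong(\Lambda/J_\psi)\otimes_KF.
$$
Thus $\H_I^7(M)$ is a submodule of $(\Lambda/J_\psi)\otimes_KF$ with quotient killed by $\n$, which proves \eqref{sand}.

Taking for $\psi$ the multiplications by integers invertible in $K$, we see that the ideals $\ann_R\H^7_I(M)$ have infinitely many radicals.
If $K$ has characteristic $p>0$ and $E$ is ordinary, we may take for $\psi$ the $e$th iterate of Frobenius, so that $J_\psi=\n^{p^e}$.
Then $\H^7_I(M)$ is killed by $\n^{p^e}$ but not by $\n^{p^e-2}$, so there is no uniform exponent either.
\end{ex}

\end{document}
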